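\documentclass[12pt]{amsart}
\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\DeclareFontFamily{U}{wncy}{}
\DeclareFontShape{U}{wncy}{m}{n}{<->wncyr10}{}
\DeclareSymbolFont{mcy}{U}{wncy}{m}{n}
\DeclareMathSymbol{\Sha}{\mathord}{mcy}{"58}

\newcommand{\FF}{\mathbb F}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\OO}{\mathcal O}
\newcommand{\tors}{\mathrm{tors}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\loc}{loc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\title{Rank stability and large Tate--Shafarevich groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
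Let $A$ be an abelian variety of positive rank over a number field $K$, and let $L/K$ be a Galois extension with bounded ramification indices. We show that if $A$ gains no rank over $L$, then $\Sha(A/L)$ has an element of order at least $[L:K]/C$, where $C$ does not depend on $L$. For the splitting field of an irreducible polynomial of degree $n$ with squarefree discriminant, this order is at least $n!/C$. We also give a result with no stability hypothesis. Over an elementary abelian $p$-extension of $\QQ$ of large degree, an elliptic curve from $\QQ$ with positive rank either has rank at least a fixed power of the degree, or has $(\ZZ/m\ZZ)^k$ in its Tate--Shafarevich group with both $m$ and $k$ at least a fixed power of the degree. Consequently, rank stability in a general extension cannot be proved by a descent of bounded depth over that extension.
\end{abstract}

\maketitle

\section{Introduction}

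Let $L/K$ be a finite extension of number fields and let $A$ be an abelian variety over $K$. We say that $A$ has \textsf{stable positive rank} in $L/K$ if
\[
\rank A(L)=\rank A(K)>0.
\]
The question of whether every $L/K$ admits an elliptic curve of stable positive rank comes from work of Poonen \cite{Poo} and Shlapentokh \cite{Shl} on Hilbert's tenth problem. The existence of such a curve is also a hypothesis in the work of Pasten and Vidaux \cite{PV} on Diophantine definitions of $\ZZ$ in number fields. Following Koymans--Pagano \cite{KP} and Alp\"oge--Bhargava--Ho--Shnidman \cite{ABHS}, Zywina settled the quadratic case.

\begin{thm}[Zywina \cite{Zyw}]\label{T:Zywina}
If $[L:K]=2$, then infinitely many elliptic curves over $K$ have rank $1$ over both $K$ and $L$.
\end{thm}

Zywina bounds the ranks by a $2$-descent. The descent is exact because his curves, and their twists by $L$, have no $2$-torsion in their Tate--Shafarevich groups. One might hope to treat a general $L/K$ by finding curves for which $\Sha(E/L)[2^\infty]$ is small. We show that no such curves exist in general: stable positive rank itself forces elements of very large order into $\Sha(E/L)$. Here is a concrete case.

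\begin{thm}\label{T:Sn}
For each elliptic curve $E$ over $\QQ$, there is a positive integer $C$ with the following property. Let $L$ be the splitting field of a monic irreducible polynomial in $\ZZ[x]$ of degree $n$ with squarefree discriminant. If $E$ has stable positive rank in $L/\QQ$, then $\Sha(E/L)$ has an element of order $n!/\gcd(n!,C)$.
\end{thm}

In particular, $\Sha(E/L)[p]\neq 0$ for every prime $p\leq n$ that does not divide $C$. Theorem~\ref{T:Sn} is a special case of our main theorem. Throughout, ramification indices are those of finite places, and Tate--Shafarevich groups are not assumed to be finite.

\begin{thm}\label{T:main}
Let $A$ be an abelian variety over a number field $K$ and let $e$ be a positive integer. There is a positive integer $C$, depending only on $K$, $A$ and $e$, with the following property. Let $L/K$ be a finite Galois extension all of whose ramification indices divide $e$. If $A$ has stable positive rank in $L/K$, then $\Sha(A/L)$ has an element of order
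\[
\frac{[L:K]}{\gcd([L:K],C)}.
\]
\end{thm}

When the Galois group has a large elementary abelian subgroup, we can allow the rank to grow, and we obtain many independent elements of large order.

\begin{thm}\label{T:dichotomy}
Let $p$ be a prime and let $j$, $k$ and $n$ be positive integers.
\begin{itemize}
\item[(i)] Let $L/\QQ$ be a Galois extension with group $(\ZZ/p\ZZ)^n$, and let $A$ be any elliptic curve over $\QQ$ for which $A(L)$ is infinite. If $p^jk^{12}\leq p^{n-50}$, then
\begin{equation}\label{E:dichotomy}
\rank A(L)\geq k\quad\text{or}\quad \Sha(A/L)\text{ has a subgroup isomorphic to }(\ZZ/p^j\ZZ)^k.
\end{equation}
\item[(ii)] Let $A$ be an abelian variety over a number field $K$ and let $e\geq 1$. There is a real number $c>0$, depending only on $K$, $A$, $e$ and $p$, with the following property. Let $L/K$ be a finite Galois extension whose ramification indices divide $e$ and whose Galois group contains $(\ZZ/p\ZZ)^n$. If $A(L)$ is infinite and $p^jk^{12}\leq cp^n$, then \eqref{E:dichotomy} holds.
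\end{itemize}
\end{thm}

The point is that $j$ may be a positive proportion of $n$. In (i), one can take both $p^j$ and $k$ of size about $[L:\QQ]^{1/13}$, uniformly in the curve. We have not optimized the numbers $12$ and $50$. A theorem of Smith \cite{Smi} supplies examples in which the rank is stable.

\begin{cor}\label{C:tower}
Let $E$ be an elliptic curve over $\QQ$ with positive rank and root number $+1$. There is a constant $C$ and a tower of multiquadratic fields $L_n$ of degree $2^n$ such that $\rank E(L_n)=\rank E(\QQ)$ and $\Sha(E/L_n)$ has an element of order at least $2^n/C$. Moreover, $\Sha(E/L_n)$ contains $(\ZZ/2^j\ZZ)^k$ whenever $k>\rank E(\QQ)$ and $2^jk^{12}\leq 2^{n-50}$.
\end{cor}

We do not settle whether every $L/K$ admits an elliptic curve of stable positive rank. Our results describe what such a curve must look like, and they exclude one way of finding it. A $p^j$-descent over $L$ computes the image of $\Sel_{p^j}(A/L)$ in $\Sel_p(A/L)$, and the upper bound that it gives for the rank is
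\[
\rank A(L)+\dim_{\FF_p}\big(p^{j-1}\Sha(A/L)\big)[p].
\]
Theorem~\ref{T:dichotomy}(i) shows that, for fixed $p$ and $j$, this bound grows at least like a power of $[L:\QQ]$ for every elliptic curve over $\QQ$ of positive rank. Our theorems do not exclude a descent at a prime not dividing the degree, or separate descents on the isogeny factors of the Weil restriction.

Large Selmer and Tate--Shafarevich groups over extension fields have been constructed by Matsuno \cite{Mat}, Bartel \cite{Bar}, and Clark and Sharif \cite{CS}. There the curve or the field is chosen for the purpose. Here both are given, and the elements are forced by a point of infinite order. The work closest to our method is that of Gonz\'alez-Avil\'es \cite{GA} and Yu \cite{Yu}, who use global duality to compare the orders of $\Sha(A/L)^{\Gal(L/K)}$ and $\Sha(A/K)$. The form of Theorem~\ref{T:main} was suggested by a theorem of Browder \cite{Bro}, which bounds the order of a finite group acting freely on a finite complex by a product of exponents of cohomology groups.

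\subsection{Our approach}

Put $G=\Gal(L/K)$ and let $B$ be the dual of $A$. If the rank is stable, then the norm map on $B(L)$ modulo torsion is multiplication by $|G|$. So a multiple $mP$ of a primitive point $P$ can be a norm only when $m$ is essentially divisible by $|G|$. On the other hand, a bounded multiple of $P$ is a norm at every place. Global duality accounts for this failure of the Hasse norm principle by two groups, $H^2(G,A(L))$ and $H^1(G,\Sha(A/L))$. The first has bounded exponent, so the second cannot.

For Theorem~\ref{T:dichotomy} we need an algebraic fact as well. If $G$ is an elementary abelian $p$-group, then the exponent of $H_1(G,X)$ is bounded by a polynomial in the number of generators of $X$ over $\ZZ_p$, however large $G$ is and whatever torsion $X$ has. This is Lemma~\ref{L:sparse}.

\subsection{Technical result}

For a prime $p$, let
\[
S_p(B/L):=\varprojlim_m \Sel_{p^m}(B/L)
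\]
be the compact Selmer group. It is a finitely generated $\ZZ_p$-module, and there is an exact sequence
\begin{equation}\label{E:Kummer}
0\to B(L)\otimes\ZZ_p\to S_p(B/L)\to T_p\Sha(B/L)\to 0
\end{equation}
whose last term is torsion-free. All our theorems rest on the following norm principle.

\begin{thm}\label{T:norm}
Let $L/K$ be a finite Galois extension of number fields with group $G$, let $A$ and $B$ be dual abelian varieties over $K$, and let $p$ be a prime. Let $a$, $h$ and $s$ be positive integers such that
\begin{itemize}
\item $a$ annihilates $B(K_v)/N_{L_w/K_v}B(L_w)$ for all places $v$ of $K$ and all $w\mid v$,
\item $h$ annihilates $H^2(G,A(L))$,
\item $s$ annihilates $H^1(G,\Sha(A/L)[p^\infty])$.
\end{itemize}
Then for every $P\in B(K)$, the image of $ahs\cdot P$ in $S_p(B/L)$ lies in $N_G\,S_p(B/L)$.
\end{thm}

\subsection{Notation}

For a finite group $G$, we put $N_G=\sum_{g\in G}g$ and let $I_G$ be the augmentation ideal of $\ZZ[G]$. For a discrete torsion abelian group $M$, we write $M^*=\Hom(M,\QQ/\ZZ)$. If $G$ acts on $M$, then $H_1(G,M^*)\cong H^1(G,M)^*$. The largest power of a prime $p$ that divides a positive integer $m$ is denoted $m_p$. We write $\Gal_K=\Gal(\overline K/K)$.

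The letter $B$ always denotes the dual of $A$. As $A$ and $B$ are isogenous over $K$, they have the same rank over each finite extension, and the $p$-primary parts of their Tate--Shafarevich groups have the same corank. When $L$ is understood, $t_A$ and $t_B$ are the exponents of $A(L)_\tors$ and $B(L)_\tors$.

\section{Background and bounds for exponents}

\subsection{Global duality}\label{SS:duality}

Fix a prime $p$, an abelian variety $A$ over $K$, and a finite extension $F/K$. Let $Y_F$ be the product, over all places $w$ of $F$, of the pro-$p$ completions of the groups $B(F_w)$. At an infinite place, the factor is the $p$-part of the group of connected components. Put $W_F=H^1(F,A)[p^\infty]$. Summing the local Tate pairings gives a pairing
\[
\langle\ ,\ \rangle_F\colon Y_F\times W_F\to \QQ/\ZZ
\]
and hence a homomorphism $\gamma_F\colon Y_F\to W_F^*$. The Cassels--Tate dual sequence
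\begin{equation}\label{E:CT}
0\to S_p(B/F)\xrightarrow{\loc_F} Y_F\xrightarrow{\gamma_F} W_F^*\to \Sha(A/F)[p^\infty]^*\to 0
\end{equation}
is exact. See \cite[I \S6]{Mil}, and see \cite{GT} for this form of it, which needs no finiteness hypothesis.

Now let $L/K$ be finite Galois with group $G$. For $F=L$, the maps in \eqref{E:CT} are $G$-equivariant. The local norms define a map $N_{L/K}\colon Y_L\to Y_K$, whose composite with the natural map $Y_K\to Y_L$ is $N_G$. The projection formula for cup products gives
\begin{equation}\label{E:projection}
\langle y,\res c\rangle_L=\langle N_{L/K}\,y,c\rangle_K\qquad (y\in Y_L,\ c\in W_K).
\end{equation}

\subsection{Extensions with bounded ramification}

Fix an abelian variety $A$ over $K$ and a positive integer $e$.

\begin{lemma}\label{L:local}
Let $L/K$ be a finite Galois extension, with group $G$, whose ramification indices divide $e$.
\begin{itemize}
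\item[(i)] Let $c_B$ be the product of the Tamagawa numbers of $B$ over $K$. Then $2ec_B$ annihilates $B(K_v)/N_{L_w/K_v}B(L_w)$ for all $v$ and $w\mid v$.
\item[(ii)] Let $h_K^+$ be the narrow class number of $K$. Then $eh_K^+$ annihilates $H^2(G,\ZZ)$.
\end{itemize}
\end{lemma}
\begin{proof}
At an infinite place, the group in (i) is annihilated by $2$. Let $v$ be finite and let $M/K_v$ be the maximal unramified subextension of $L_w/K_v$. For $P\in B(K_v)$, the point $c_BP$ lies on the identity component of the N\'eron model. The norm of an unramified extension is surjective on such points, by Lang's theorem and Hensel's lemma; see \cite[\S4]{Maz72}. So $c_BP=N_{M/K_v}Q$ for some $Q\in B(M)$. Then $N_{L_w/K_v}Q=[L_w:M]c_BP$, and $[L_w:M]$ divides $e$. This proves (i).

We have $H^2(G,\ZZ)\cong\Hom(G,\QQ/\ZZ)$. For any $\chi$ in this group, $e\chi$ is unramified at all finite places. So $eh_K^+\chi=0$ by class field theory.
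\end{proof}

\begin{lemma}\label{L:torsion}
There is a positive integer, depending only on $K$, $A$ and $e$, that annihilates $A(L)_\tors$ for every finite Galois extension $L/K$ whose ramification indices divide $e$.
\end{lemma}
\begin{proof}
Let $T$ be the group of torsion points of $A(\overline K)$ that are fixed by $\sigma^e$ for every $\sigma$ in every inertia subgroup of $\Gal_K$ at a finite place. The group $T$ is stable under $\Gal_K$ and contains all the groups $A(L)_\tors$ in question. We show that $T$ is finite.

We first claim that if $V$ is a nonzero $\Gal_K$-stable subspace of $V_\ell(A)$, then the character $\det V$ has infinite image on the inertia group at some place above $\ell$. At the other finite places the image of inertia is finite by local class field theory, and it is almost always trivial. So if the claim failed, a power of $\det V$ would be unramified at all finite places, and $\det V$ would have finite order. However, its value at the Frobenius of a good place $v\nmid\ell$ is an algebraic number of absolute value $(Nv)^{\dim V/2}>1$. This proves the claim.

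If $T[\ell^\infty]$ were infinite, then its rational Tate module would be a nonzero $V$ for which $(\det V)^e$ is unramified. So $T[\ell^\infty]$ is finite for each $\ell$.

It remains to show that $T[\ell]=0$ for large $\ell$. By the work of Faltings and Zarhin \cite{Zar}, for all but finitely many $\ell$ the $\Gal_K$-module $A[\ell]$ is semisimple and
\[
\End_K(A)\otimes\FF_\ell=\End_{\Gal_K}(A[\ell]).
\]
Take such an $\ell$ that is unramified in $K$, lies below no place of bad reduction, and satisfies $\ell-1>e\dim A$. Then $T[\ell]$ is the image of an idempotent of $\End_K(A)\otimes\FF_\ell$. Lift this to an idempotent $\varepsilon$ of $\End_K(A)\otimes\ZZ_\ell$ and put $M=\varepsilon T_\ell(A)$. We have $M/\ell M=T[\ell]$.

Let $v\mid\ell$. Then $M$ is the Tate module of a direct summand of the $\ell$-divisible group of $A$ over $\OO_v$. Let $d_v\leq\dim A$ be the dimension of this summand. Inertia at $v$ acts on $\det M$ by the $d_v$-th power of the cyclotomic character \cite[Th\'eor\`eme~4.2.1]{Ray}. Modulo $\ell$, the cyclotomic character has order $\ell-1$ on inertia. So $\ell-1$ divides $ed_v$, which forces $d_v=0$. Thus $\det M$ is unramified above $\ell$, and the claim gives $M=0$.
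\end{proof}

\subsection{Modules with few generators}

The next lemma is easy for lattices, since a lattice of small rank involves few characters. The issue is to prove it for modules with torsion, which need not lift to lattices of small rank. We show that such a module still splits, up to a small power of $p$, into pieces on which $G$ acts by characters.

\begin{lemma}\label{L:sparse}
Let $k\geq 1$, let $q$ be the least power of $p$ with $q\geq k^2$, and put $\tau=(pq)^2$, so that $\tau\leq p^4k^4$. Let $G$ be a finite elementary abelian $p$-group, and let $X$ be a $\ZZ_p[G]$-module that is generated over $\ZZ_p$ by $k$ elements. Then
\begin{itemize}
\item[(i)] $p\tau$ annihilates $H_1(G,X)$,
\item[(ii)] $\tau N_GX\subseteq |G|\,X$.
\end{itemize}
\end{lemma}
\begin{proof}
Put $\OO=\ZZ_p[\mu_p]$. The $\ZZ_p[G]$-module $X$ is a direct summand of $X\otimes\OO$. So we may assume instead that $X$ is an $\OO[G]$-module generated by $k$ elements over $\OO$.

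For a subgroup $H\subseteq G$ of order at most $pq$ and a character $\chi\colon H\to\mu_p$, define
\[
f_\chi:=\frac{pq}{|H|}\sum_{g\in H}\chi(g)^{-1}g\in\OO[H].
\]
We have $f_\chi^2=pqf_\chi$ and $\sum_\chi f_\chi=pq$, and $f_\chi f_\psi=0$ for distinct characters $\chi$ and $\psi$ of $H$. Call $\chi$ \textsf{significant} if $X_\chi:=pqf_\chi X$ is nonzero. Let $\nu(H)$ be the number of significant characters of $H$.

We first check that $\nu(H)\leq k$. Suppose that $\chi_0,\dots,\chi_k$ are distinct and significant, and choose $x_i\in f_{\chi_i}X$ with $pqx_i\neq 0$. As $\OO$ is a discrete valuation ring, the $\OO$-module spanned by the $x_i$ can be generated by $k$ elements. By Nakayama's lemma, one of the $x_i$ is then an $\OO$-linear combination of the others. Applying $f_{\chi_i}$ gives $pqx_i=0$, which is a contradiction.

Suppose that $H\subseteq H'$ and $|H'|\leq pq$. Then $f_\chi$ is the sum of the $f_{\chi'}$ over the characters $\chi'$ of $H'$ that extend $\chi$. This has two consequences.
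\begin{itemize}
\item[(a)] A significant character of $H$ has a significant extension to $H'$.
\item[(b)] If $\chi$ has exactly one significant extension $\chi'$, then $pqf_\chi$ and $pqf_{\chi'}$ agree on $X$. So $\chi$ is significant and $X_\chi=X_{\chi'}$.
\end{itemize}

Among the subgroups of order at most $q$, choose $H$ with $\nu(H)$ maximal. Take any $g\in G$ and put $H'=\langle H,g\rangle$. We claim that $\nu(H')\leq\nu(H)$.

Write $q=p^r$, and let $H''$ be generated by $r$ independent and uniformly random elements of $H'$. Two given distinct characters of $H'$ agree on $H''$ with probability $1/q$. There are at most $\binom k2<q$ pairs of significant characters of $H'$. So we may choose $H''$ so that the significant characters of $H'$ have distinct restrictions to it. These restrictions are significant by (b). Since $|H''|\leq q$, we obtain $\nu(H')\leq\nu(H'')\leq\nu(H)$, as claimed.

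By (a) and the claim, each significant character $\chi$ of $H$ has exactly one significant extension $\chi'$ to $H'$. By (b), $g$ acts on $X_\chi$ as the scalar $\chi'(g)$. Letting $g$ run through a basis of $G$, we find that $G$ acts on $X_\chi$ through some character $\psi_\chi\colon G\to\mu_p$.

Since $\tau=\sum_\chi pqf_\chi$, multiplication by $\tau$ on $X$ is a composite of $\OO[G]$-linear maps
\[
X\to\bigoplus_{\chi\text{ significant}}X_\chi\to X.
\]
If $\psi_\chi$ is trivial, then $H_1(G,X_\chi)=G\otimes X_\chi$ is annihilated by $p$, and $N_G$ acts on $X_\chi$ as $|G|$. Suppose instead that $\psi_\chi(g)=\zeta\neq1$ for some $g$. The central element $g$ acts trivially on $H_1(G,X_\chi)$, so this group is annihilated by $\zeta-1$ and hence by $p$. In this case $N_G$ acts on $X_\chi$ as $0$. Both parts of the lemma follow.
\end{proof}

\section{Proof of Theorem~\ref{T:norm}}

We use the notation of \S\ref{SS:duality}. Put $\Sigma=\Sha(A/L)[p^\infty]$ and $U=\gamma_L(Y_L)$. From \eqref{E:CT} we obtain an exact sequence of $G$-modules
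\begin{equation}\label{E:U}
0\to U\to W_L^*\to\Sigma^*\to 0.
\end{equation}

Fix $P\in B(K)$. By the choice of $a$, the point $aP$ is a local norm at every place. So there is a $y\in Y_L$ with $N_{L/K}\,y=\loc_K(aP)$, and hence
\begin{equation}\label{E:y}
N_G\,y=\loc_L(aP).
\end{equation}
Put $\xi=\gamma_L(y)\in U$.

\begin{lemma}\label{L:step1}
We have $h\xi\in I_GW_L^*$.
\end{lemma}
\begin{proof}
For $c\in W_K$, equation \eqref{E:projection} gives
\[
\xi(\res c)=\langle\loc_K(aP),c\rangle_K=0,
\]
where the last equality holds because \eqref{E:CT} is a complex for $F=K$. The Hochschild--Serre spectral sequence gives an exact sequence of torsion groups
\[
H^1(K,A)\xrightarrow{\res}H^1(L,A)^G\to H^2(G,A(L)).
\]
Taking $p$-primary parts, we find that $hW_L^G\subseteq\res(W_K)$. Therefore $h\xi$ vanishes on $W_L^G$. Finally, dualizing the exact sequence
\[
0\to W_L^G\to W_L\xrightarrow{(g-1)_{g}}\bigoplus_{g\in G}W_L
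\]
shows that the annihilator of $W_L^G$ in $W_L^*$ is $I_GW_L^*$.
\end{proof}

\begin{lemma}\label{L:step2}
We have $sh\xi\in I_GU$.
\end{lemma}
\begin{proof}
The homology sequence of \eqref{E:U} contains
\[
H_1(G,\Sigma^*)\to U/I_GU\to W_L^*/I_GW_L^*.
\]
By Lemma~\ref{L:step1}, the class of $h\xi$ in the middle group comes from $H_1(G,\Sigma^*)\cong H^1(G,\Sigma)^*$. This group is annihilated by $s$.
\end{proof}

Since $\gamma_L\colon Y_L\to U$ is surjective, it maps $I_GY_L$ onto $I_GU$. By Lemma~\ref{L:step2} and the exactness of \eqref{E:CT}, we can therefore write
\[
sh\,y=y'+\loc_L(z)\qquad\text{with }y'\in I_GY_L\text{ and }z\in S_p(B/L).
\]
Apply $N_G$, which annihilates $y'$. Using \eqref{E:y}, we obtain $\loc_L(ahs\cdot P)=\loc_L(N_Gz)$. The map $\loc_L$ is injective, so $ahs\cdot P=N_Gz$ in $S_p(B/L)$. \qed

\section{Proof of Theorems~\ref{T:Sn} and~\ref{T:main}}

We begin with Theorem~\ref{T:main}. Applying Lemma~\ref{L:torsion} to $A$ and $B$, we obtain a positive integer $t$ that annihilates $A(L)_\tors$ and $B(L)_\tors$ for every $L$ as in the theorem. With the notation of Lemma~\ref{L:local}, define
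\[
a=2ec_B,\qquad h=teh_K^+,\qquad C=aht.
\]
These integers do not depend on $L$.

Now suppose that $A$ has stable positive rank in $L/K$. Put $G=\Gal(L/K)$ and $n=|G|$. The group $G$ acts trivially on the free groups $A(L)/A(L)_\tors$ and $B(L)/B(L)_\tors$. With $r=\rank A(L)$, we thus have an exact sequence
\[
H^2(G,A(L)_\tors)\to H^2(G,A(L))\to H^2(G,\ZZ)^r.
\]
By Lemma~\ref{L:local}, the integers $a$ and $h$ satisfy the hypotheses of Theorem~\ref{T:norm}.

Fix a prime $p$. It is enough to show that $\Sigma:=\Sha(A/L)[p^\infty]$ has an element of order $n_p/\gcd(n_p,C)$, since we can then add these elements over the primes $p\mid n$. The group $\Sigma[p]$ is finite. So if $\Sigma$ is infinite, it contains $\QQ_p/\ZZ_p$ and we are done. Suppose then that $\Sigma$ is finite, and let $s$ be its exponent. The group $\Sha(B/L)[p^\infty]$ is also finite, so $S_p(B/L)=B(L)\otimes\ZZ_p$ by \eqref{E:Kummer}.

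Choose $Q\in B(L)$ whose image in $B(L)/B(L)_\tors$ belongs to a basis. For each $g\in G$ the point $gQ-Q$ is torsion, so $P:=tQ$ lies in $B(K)$. By Theorem~\ref{T:norm},
\[
Cs\cdot Q=N_Gz\qquad\text{for some }z\in B(L)\otimes\ZZ_p.
\]
Modulo torsion, the right-hand side is $nz$. So $n_p$ divides $Cs$, that is, $n_p/\gcd(n_p,C)$ divides the exponent of $\Sigma$. This proves Theorem~\ref{T:main}.

Now let $L$ be as in Theorem~\ref{T:Sn}, and view $G=\Gal(L/\QQ)$ as a transitive subgroup of $S_n$. The field generated by one root has squarefree discriminant, so every nontrivial inertia subgroup of $G$ is generated by a transposition. The inertia subgroups generate $G$ by Minkowski's theorem, and a transitive group generated by transpositions is all of $S_n$. So $[L:\QQ]=n!$, and Theorem~\ref{T:Sn} is the case $e=2$ of Theorem~\ref{T:main}. \qed

\section{Proof of Theorem~\ref{T:dichotomy} and Corollary~\ref{C:tower}}

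Both parts of Theorem~\ref{T:dichotomy} follow from one inequality.

\begin{lemma}\label{L:inequality}
Let $L/K_0$ be a Galois extension of number fields with group $(\ZZ/p\ZZ)^n$, and let $d$ be the largest order of a decomposition subgroup. Let $A$ be an abelian variety over $K_0$ for which $A(L)$ is infinite. If \eqref{E:dichotomy} fails for the positive integers $j$ and $k$, then
\[
p^n\leq p^{26}\cdot d\cdot(t_At_B)_p\cdot p^jk^{12}.
\]
\end{lemma}
\begin{proof}
Choose a character of $\Gal(L/K_0)$ that occurs in $B(L)\otimes\mathbb C$. Let $G$ be its kernel and put $K=L^G$. Then $|G|\geq p^{n-1}$ and $B(K)$ is infinite.

Put $\Sigma=\Sha(A/L)[p^\infty]$. It is a finite direct sum of cyclic groups and copies of $\QQ_p/\ZZ_p$. Since it does not contain $(\ZZ/p^j\ZZ)^k$, fewer than $k$ of the summands have order at least $p^j$. We also have $\rank A(L)<k$. Using \eqref{E:Kummer}, we see that each of the $\ZZ_p[G]$-modules
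\[
X_1=(p^{j-1}\Sigma)^*,\qquad X_2=(A(L)\otimes\QQ_p/\ZZ_p)^*,\qquad X_3=S_p(B/L)/S_p(B/L)_\tors
\]
is generated over $\ZZ_p$ by $2k$ elements. Let $\tau$ be the power of $p$ from Lemma~\ref{L:sparse}, with $2k$ in place of $k$. We have $\tau\leq p^4(2k)^4\leq p^8k^4$.

We now find integers $a$, $h$ and $s$ to which Theorem~\ref{T:norm} applies. The cokernel of a local norm is annihilated by the local degree, so we may take $a=d$. Since $G$ is a $p$-group,
\[
H^2(G,A(L)/A(L)_\tors)\cong H^1(G,A(L)\otimes\QQ_p/\ZZ_p).
\]
The dual of this group is $H_1(G,X_2)$, so by Lemma~\ref{L:sparse}(i) we may take $h=t_A\cdot p\tau$. The same lemma, applied to $X_1$, shows that $p\tau$ annihilates $H^1(G,p^{j-1}\Sigma)$. In view of the exact sequence
\[
0\to\Sigma[p^{j-1}]\to\Sigma\to p^{j-1}\Sigma\to0,
\]
we may take $s=p^j\tau$.

The $G$-invariants of $B(L)/B(L)_\tors$ form a nonzero saturated subgroup. So there is a $Q\in B(L)$ whose class modulo torsion is $G$-invariant and not divisible by $p$. The image of $Q$ in the free $\ZZ_p$-module $X_3$ is also not divisible by $p$, because the last term of \eqref{E:Kummer} is torsion-free. The point $t_BQ$ lies in $B(K)$. By Theorem~\ref{T:norm} and Lemma~\ref{L:sparse}(ii),
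\[
\tau\cdot ahs\,t_B\,Q\in\tau N_GX_3\subseteq |G|\,X_3.
\]
Therefore $|G|$ divides $\tau ahst_B=d\,t_At_B\,p^{j+1}\tau^3$. Taking $p$-parts gives
\[
p^{n-1}\leq d\,(t_At_B)_p\,p^{j+1}\cdot p^{24}k^{12}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:dichotomy}]
Consider (i). For every place $v$ of $\QQ$, the group $\QQ_v^\times/(\QQ_v^\times)^p$ has order at most $p^3$. So $d\leq p^3$ by local class field theory.

Write $A(L)[p^\infty]\cong\ZZ/p^u\ZZ\times\ZZ/p^{u+u'}\ZZ$. The Weil pairing gives $\mu_{p^u}\subseteq L$, so $(\ZZ/p^u\ZZ)^\times$ is annihilated by $p$ and hence $u\leq3$. The group $p^uA(L)[p^\infty]$ is cyclic of order $p^{u'}$ and is stable under $\Gal_\QQ$. By Mazur \cite{Maz78} and Kenku \cite{Ken}, a cyclic isogeny of elliptic curves over $\QQ$ has degree at most $163$, so $u'\leq7$. Therefore $(t_At_B)_p\leq p^{20}$. If \eqref{E:dichotomy} failed, Lemma~\ref{L:inequality} would give $p^n\leq p^{49}p^jk^{12}\leq p^{n-1}$, which is absurd.

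For (ii), let $K_0$ be the fixed field of a subgroup of $\Gal(L/K)$ isomorphic to $(\ZZ/p\ZZ)^n$. A decomposition subgroup of $\Gal(L/K_0)$ at a finite place is cyclic modulo its inertia subgroup, and one at an infinite place is cyclic. So $d\leq pe$. By Lemma~\ref{L:torsion}, the integer $t_At_B$ is bounded in terms of $K$, $A$ and $e$. Part (ii) now follows from Lemma~\ref{L:inequality}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:tower}]
We use two facts about an elliptic curve over $\QQ$. By Smith \cite{Smi}, its quadratic twist by $D$ has $2^\infty$-Selmer corank at most $1$ for a set of integers $D$ of density $1$. By Monsky \cite{Mon}, its $2^\infty$-Selmer corank is even if and only if its root number is $+1$.

Let $N$ be the conductor of $E$. If $D$ is positive and squarefree with $D\equiv1\pmod{8N}$, then the twist $E_D$ has the same root number as $E$, which is $+1$. We construct pairwise coprime integers $D_1,D_2,\ldots>1$ of this kind such that the twist of $E$ by any nonempty product of distinct $D_i$ has rank $0$.

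Suppose that $D_1,\dots,D_{n-1}$ have been chosen. The positive squarefree integers congruent to $1$ modulo $8ND_1\cdots D_{n-1}$ have positive density. Apply Smith's theorem to the $2^{n-1}$ twists $E_D$, where $D$ is a positive divisor of $D_1\cdots D_{n-1}$. We obtain a squarefree $D_n>1$ in this congruence class for which every $E_{DD_n}$ has $2^\infty$-Selmer corank at most $1$. These coranks are even, so they are $0$. This completes the construction.

The field $L_n=\QQ(\sqrt{D_1},\dots,\sqrt{D_n})$ has degree $2^n$ and ramification indices dividing $2$. The rank of $E(L_n)$ is the sum of the ranks of the twists of $E$ by the positive divisors of $D_1\cdots D_n$, so it equals $\rank E(\QQ)$. The corollary now follows from Theorem~\ref{T:main} with $e=2$ and from Theorem~\ref{T:dichotomy}(i).
\end{proof}

\end{document}
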